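# Frequency-bin entanglement-based quantum key distribution at capacity without a phase reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-bin entanglement is a convenient resource for quantum key distribution (QKD) in fiber, but the phase between the bins drifts. The existing remedy is a control laser, a feedback loop and a common radio-frequency clock. Here we prove that all three can be removed, for any number $d$ of bins, and we determine the cost. Each user needs one phase modulator, switched on for occasional long blocks of photons. The protocol is composably secure against coherent attacks on single-photon receivers, whatever the drift. For a coincidence rate $R$ and a phase diffusion constant $D$, it loses at most $(\pi/2\ln2)\sqrt{(d^2-1)RD/12}$ bit/s asymptotically with respect to a perfectly locked link. For sources without bin errors it attains the secret-key capacity, which we evaluate to leading order for slow and fast drift. The loss per pair scales as $(D/R)^{1/2}$, whereas tracking the phase from randomly placed tests costs at least order $(D/R)^{1/4}$. The work is theoretical and reports no new data.

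## I. Introduction

Entangled photons allow two users to establish a secret key without trusting the source. Frequency bins suit this task because they are generated on chip, travel in one fiber mode and extend naturally to high dimension.

Tagliavacche *et al.* [1] implemented the BBM92 protocol with frequency-bin qubits and obtained 4.5 bit/s over 26 km. They found that temperature changes rotate the entangled state, and corrected the rotation with a control laser and feedback. Their modulators shared one radio-frequency (RF) oscillator, and remote synchronization was left open. Khodadad Kashi and Kues [2] demonstrated a multiplexed network, and Crisan *et al.* [3] reached 1374 bit/s with qutrits at zero added attenuation. These schemes presuppose a stable phase between the bins. A recent proposal avoids a synchronized clock by transmitting ancillary light with the signal [4].

Reference-frame-independent (RFI) QKD [5] tolerates an unknown *constant* phase. Under a random walk its rate vanishes for long runs [6]. Free-running RFI QKD therefore sorts the data by an estimated phase [7]. Two-photon encodings [8] and mode pairing [9] cancel a common phase by spending two detections per raw bit. Separately, the capacity of dephasing channels with memory is known to be governed by an entropy rate [10], and is attained there by quantum coding over many carriers. We know of no earlier determination of the capacity of a phase-diffusing frequency-bin link, or of a receiver that attains it.

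Here we provide both. The key observation is that the phase of the key photons never has to be known. The users only need to certify the coherence *among* many consecutive pairs, and rare test blocks are enough for this.

## II. Receiver and link model

Logarithms are in base 2. We label the bins $a=0,\dots,d-1$, so that the ideal state is $\Phi=|\Phi\rangle\langle\Phi|$ with $|\Phi\rangle=d^{-1/2}\sum_a|aa\rangle$.

Each receiver consists of a filter passing the $d$ bins, a phase modulator and a demultiplexer with $d+1$ detectors. One detector serves each bin, and the last collects all other sidebands. For qubits the link thus uses six detectors, as in Ref. [1].

In *key mode* the RF drive is off and the bin index $Z$ is measured. In *test mode* a single tone at the bin spacing is applied with modulation index $\delta$. Its phase $\varphi_k=2\pi k/(2d-1)$ is drawn uniformly and independently for every detection window. Given $k$, detector $y\in\{0,\dots,d-1\}$ projects on the unnormalized vector

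$$|k,y\rangle=\sum_{a=0}^{d-1}J_{y-a}(\delta)\,e^{ia\varphi_k}|a\rangle, \tag{1}$$

where $J_n$ is a Bessel function. Appendix A shows that this measurement is informationally complete for all $\delta$ outside a discrete set, and we fix such a $\delta$. For qubits, $\delta=1$ works. Tomography by random modulation was introduced for frequency bins in Ref. [11].

**Assumptions for security.** The receivers act as described, and at most one photon enters each receiver per window. The probability of a click is independent of the bin and of the settings. The settings remain secret until all photons have been detected. Oscillator phase errors are arbitrary but independent of the settings. The source and the channel may be controlled by the eavesdropper, Eve.

**Model for performance.** Without an attack, coincidences occur at Poisson times $t_j$ with rate $R$. Pair $j$ is in the state

$$\rho_{\theta(t_j)}=U_{\theta(t_j)}\,\rho\, U_{\theta(t_j)}^\dagger,\qquad U_\theta=e^{i\theta N_A},$$

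where $N_A$ is Alice's bin index. The source state $\rho$ is arbitrary, except that her bins are equally likely. The phase is a Brownian motion with uniform initial value and $\mathbb E[\theta(t)-\theta(t')]^2=D|t-t'|$. If $\rho$ commutes with $N_A-N_B$, the drifts of both fibers and both oscillators combine into this single phase. We write

$$v=(d^2-1)/12,\qquad \sigma=\sqrt{D/R},$$

for the variance of the bin index and the typical phase step between coincidences.

## III. Characterization of the drifting source

Let $\Delta$ dephase Alice's bins, and let $S$ denote the von Neumann or relative entropy. If Eve purifies a state $\omega$ of any number of pairs, her uncertainty about Alice's bins is [12]

$$I(\omega):=H(Z_A|E)=S(\omega\|\Delta\omega)=S(\Delta\omega)-S(\omega).$$

Let $\rho^{(m)}$ be the state of $m$ consecutive pairs, averaged over the phase at given arrival times. Since $\Delta\rho^{(m)}=(\Delta\rho)^{\otimes m}$,

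$$\mathbb E\,I(\rho^{(m)})=mI(\rho)-\chi_m,\qquad \chi_m=\mathbb E\,S(\rho^{(m)})-mS(\rho), \tag{2}$$

where $\mathbb E$ averages over the times. The sequence $\chi_m$ is subadditive, so $s(\rho):=\lim\chi_m/m=\inf\chi_m/m$ exists. It is the information per pair that the drift gives to Eve.

**Result 1 (cost of the drift).** *For every source and all $D,R>0$,*

$$s(\rho)\le\frac{\pi}{2\ln2}\sqrt v\,\sigma. \tag{3}$$

*For the ideal source, $s(\Phi)<\log d$ for every finite $D$, and*

$$s(\Phi)=\frac{\pi}{2\ln2}\sqrt v\,\sigma\,[1-o(1)]\quad(\sigma\to0), \tag{4}$$

$$\log d-s(\Phi)=[\kappa_d+o(1)]\,\sigma^{-2}\quad(\sigma\to\infty). \tag{5}$$

*The constant $\kappa_d>0$ is given in Eq. (B4). For qubits, $\kappa_2=1-\pi^2/(24\ln2)\simeq0.407$.*

The proof is in Appendix B. Square-root laws are familiar from optical phase tracking [13], and we recall a similar one, due to Wiseman, for the entropy of a laser beam. We claim no priority for the scaling itself.

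## IV. Secure key rate analysis

A *score* is a real function $w$ of the test settings and outcomes of $m$ pairs. It may also depend on their arrival times. We call it *valid* if its mean on every $m$-pair state $\omega$ is at most $I(\omega)$. Fix a valid score with $|w|\le w_{\max}$, a threshold $w_0$ and a probability $\gamma$. The protocol is as follows.

1. The users announce their click times as they occur and divide the coincidences into $M$ consecutive blocks of length $m$.
2. Before each block, each user independently selects test mode with probability $\gamma$ and key mode otherwise. Alice adds a fresh, uniformly random offset to her RF phase and does not record it.
3. After the last block they reveal their settings. Blocks with both users in key mode form the raw key. Blocks with both in test mode are *test blocks*, and their outcomes are published. The remaining blocks are dropped.
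4. They abort if there are more than $2\gamma^2M$ test blocks, or if the total score of these blocks is below $\gamma^2Mw_0$.
5. Alice sends $\Lambda$ bits for error correction and a $t$-bit two-universal hash for verification. If verification succeeds, both apply two-universal hashing to the raw key, together with the test outcomes, to obtain $\ell$ bits.

**Result 2 (security).** *For any attack and any drift, the key is $2^{-t}$-correct and $3\eta$-secret if*

$$\ell\le(1-\gamma)^2Mw_0-\zeta\sqrt M-4\gamma^2Mm\log(d+1)-\Lambda-t-1-2\log\tfrac1\eta, \tag{6}$$

*where*

$$\zeta=2\left[\log\!\big(1+2(d+1)^{2m}\big)+\lceil 2w_{\max}/\gamma^2\rceil\right]\sqrt{1-4\log\eta}.$$

Let $f\ge1$ be the error-correction inefficiency. With a perfect phase lock and full tomography, the standard one-way key fraction is

$$r_0=I(\rho)-fH(Z_A|Z_B).$$

Let $C$ be the secret-key capacity of the drifting link per unit time. It allows quantum memories, collective measurements and unlimited two-way public discussion. Eve holds the purification, and the users have no separate signal that reveals $\theta$.

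**Result 3 (rate and optimality).** *The protocol achieves every rate below*

$$K=R\,[r_0-s(\rho)]\;\ge\;Rr_0-\frac{\pi}{2\ln2}\sqrt{vRD}. \tag{7}$$

*Conversely, $C\le R\,[I(\rho)-s(\rho)]$. Hence $K=C$ whenever the source has no bin errors.*

Both results are proved in Appendix A. For ideal qubits, Results 1 and 3 give, in bit/s,

$$C=R-[1.133\ldots-o(1)]\sqrt{RD}\quad(D\ll R),\qquad C=[0.406\ldots+o(1)]\,\frac{R^2}{D}\quad(D\gg R).$$

For this source a key survives even when the phase typically makes many turns between two coincidences.

To compare with experiment, we model a source with dephasing and accidental coincidences as

$$\rho=\lambda\Phi+\mu\,\Delta\Phi+\nu\,\mathbb 1/d^2,\qquad \lambda+\mu+\nu=1. \tag{8}$$

Its error rates in the bin and Fourier bases are $\varepsilon_Z=\nu(d-1)/d$ and $\varepsilon_X=(1-\lambda)(d-1)/d$. Diagonalizing $\rho$ and $\Delta\rho$ gives

$$I(\rho)=(1-\varepsilon_Z)\,[\log d-H_d(\varepsilon')],\qquad \varepsilon'=\frac{\varepsilon_X-\varepsilon_Z(d-1)/d}{1-\varepsilon_Z},$$

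where $H_d(x)=-x\log\frac{x}{d-1}-(1-x)\log(1-x)$. The BBM92 analyses of Refs. [1,3] use the smaller quantity $\log d-H_d(\varepsilon_X)$ in place of $I(\rho)$. Table I shows the drift up to which Eq. (7) guarantees more key per usable pair than those analyses give with a stable phase.

| Operating point | $d$ | $\varepsilon_Z$ | $\varepsilon_X$ | $\log d-H_d(\varepsilon_X)$ | $I(\rho)$ | Advantage for $D/R$ below |
|---|---|---|---|---|---|---|
| Ref. [1], 26 km | 2 | 0.065 | 0.143 | 0.408 | 0.445 | $1.0\times10^{-3}$ |
| Ref. [3] | 2 | 0.044 | 0.053 | 0.701 | 0.759 | $2.5\times10^{-3}$ |
| Ref. [3] | 3 | 0.077 | 0.081 | 1.098 | 1.244 | $6.2\times10^{-3}$ |

*Table I. Closed-form values for the model (8) at published error rates. The last column is independent of $f$.*

For the 26 km link, Ref. [1] reports a sensitivity of 285° per km and °C, and temperature changes of 0.03 °C in 600 s. These amount to 3.9 rad, which we model by $D=0.025\ \mathrm{rad^2/s}$. The reported 4.5 bit/s implies a sifted rate of 74 s$^{-1}$ if $f=1$, or 171 s$^{-1}$ if $f=1.1$. Taking $R$ equal to that rate, Eq. (7) gives

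$$K\ge5.6\ \text{bit/s}\quad(f=1),\qquad K\ge8.4\ \text{bit/s}\quad(f=1.1),$$

with no control laser and no feedback. Keeping $R$ unchanged assumes that the in-line modulator loses about as much light as the beamsplitter it replaces.

## V. Comparison with phase tracking

One could instead estimate the phase from the quantum data. We call a scheme a *tracking protocol* if it has the following properties.

- Each user tests each photon independently, with probabilities $\gamma_A$ and $\gamma_B$, using any measurement and any feedback based on the tests.
- The key comes from pairs that both users measure in the bin basis.
- Each key pair is credited with at most $I$ of its own state, conditioned on the arrival times and the entire test record.

Sorting the pairs by estimated phase, as in Ref. [7], cannot exceed this credit, because $I$ is convex.

**Result 4 (limit of tracking).** *For the ideal source and $\sigma\to0$, the key per coincidence of every tracking protocol is at most*

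$$\log d-\frac{v}{1+4v}\sqrt\sigma+O(\sigma). \tag{9}$$

The loss in Eq. (3) is only of order $\sigma$. Tracking is worse because it must sample the phase continually, while block tests can be made arbitrarily rare.

The score used to prove Result 3 is a tomographic one, whose range may grow exponentially with $m$. A simple score retains the $O(\sigma)$ loss. Consider the source (8) with $\lambda,\nu>0$. Let $y_j$ denote the settings and outcomes of pair $j$. By informational completeness there are bounded single-pair functions $w_\theta(y)$ and $z(y)$ such that:

- $w_\theta$ has mean $\mathrm{Tr}\,\omega W_\theta$ on every state $\omega$, where $W_\theta=\log\rho_\theta-\log\Delta\rho$;
- $z$ has mean $e^{i\theta}$ on $\rho_\theta$.

The second function estimates a multiple of $\sum_a|aa\rangle\langle a+1,a+1|$. With $z_{\max}=\max|z|$ and $b=\lceil z_{\max}/\sigma\rceil$, define

$$w=\sum_{j=b+1}^m w_{\hat\theta_j}(y_j),\qquad \hat\theta_j=\arg\sum_{i=j-b}^{j-1}z(y_i). \tag{10}$$

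**Result 5 (explicit score).** *The score (10) is valid and has $w_{\max}=O(m)$. In the absence of an attack,*

$$\frac{\mathbb E\,w}{m}\ge I(\rho)-4v\beta\lambda\,(2z_{\max}\sigma+\sigma^2)-\frac bm\log d, \tag{11}$$

*where $\beta=\log[(d-1)(1-\varepsilon')/\varepsilon']$.*

The phase is estimated only inside the test blocks, and only after the run. Nevertheless the score certifies the key blocks, in which no phase information is ever collected. Results 4 and 5 are proved in Appendix C.

## VI. Discussion

Two ingredients of the comparison are old. The gain of $I(\rho)$ over the BBM92 expression is that of the six-state protocol and its extensions [14], and making tests rare is the idea of Ref. [15]. Both are also available to a locked link, which reaches $Rr_0$. What is new is that they survive the removal of the reference, at the cost $Rs(\rho)$. For sources without bin errors no protocol can reduce that cost.

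The values in Section IV are asymptotic predictions, and we do not claim an experimental record. Equation (6) holds at finite size, but its constants are crude. With the score (10), the choices $m\sim\sigma^{-2}$, $\gamma\sim\sigma$ and $M\sim\sigma^{-6}$ give a total loss $O(\sigma)$. This is polynomial, but it requires far more coincidences than present experiments collect. Tracking may be preferable for short runs.

The Brownian model affects only the predicted rate, since a mismatched score can cause an abort but cannot compromise secrecy. Noise from independent oscillators must be added to $D$, and is not included in the 26 km example.

The receiver assumptions do affect security. Multiphoton inputs and detector mismatch are not covered, and they require particular care when the basis changes slowly [16]. Finally, for sources with bin errors our lower and upper bounds on $C$ differ by the error-correction term.

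## VII. Conclusions

Frequency-bin entanglement-based QKD can run with one modulator per user and no shared phase reference, in any dimension. Phase diffusion then costs at most $(\pi/2\ln2)\sqrt{vRD}$ bit/s, a vanishing fraction of the key as the source becomes brighter. For an ideal source this constant is sharp, and the protocol attains the capacity at every drift speed. Tighter finite-size bounds and a treatment of multiphoton events are the next steps toward an implementation.

## Appendix A: Analysis of the receiver and of the protocol

**Informational completeness.** A discrete Fourier transform of $|k,y\rangle\langle k,y|$ over the $2d-1$ phases isolates, for each $l=0,\dots,d-1$, the operator

$$\sum_{a=0}^{d-1-l}J_{y-a}J_{y-a-l}\,|a+l\rangle\langle a|.$$

Consider the square matrix $Q^{(l)}_{ya}=J_{y-a}J_{y-a-l}$ with $0\le y,a\le d-1-l$. Since $J_n(\delta)=O(\delta^{|n|})$, the matrix $\delta^{-l}Q^{(l)}$ tends, as $\delta\to0$, to a lower triangular matrix with diagonal entries $(-1/2)^l/l!$. Its determinant is therefore a nonzero analytic function of $\delta$, with isolated zeros.

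Away from these zeros the measurement operators span every $|a+l\rangle\langle a|$ and its adjoint. For $d=2$ the determinants are $J_0^4-J_1^4$ and $-J_0J_1$. Taking tensor products, every Hermitian operator on $m$ pairs is the mean of a real score, which can be chosen to depend linearly on the operator.

**Proof of Result 2.** We use the entropy accumulation theorem [17, Theorem 4.4] in the following form. Let $M$ sequential channels output classical registers $A_i,P_i$, with $A_i$ taking at most $d_A$ values and $P_i$ independent of everything generated earlier. Let $X_i$ be a function of $A_iP_i$. Suppose that an affine function $\mathsf f$ of the distribution of $X_i$ lower-bounds $H(A_i|P_iE')$ for every input to channel $i$ and every reference system $E'$. If an event $\Omega$, determined by the $X_i$, implies $\mathsf f\ge h$ on their empirical distribution, then

$$H_{\min}^\eta(A_1^M|P_1^ME)_{|\Omega}\ge Mh-2\big[\log(1+2d_A)+\lceil\|\nabla\mathsf f\|_\infty\rceil\big]\sqrt{M\,[1-2\log(\eta\Pr\Omega)]}.$$

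Clicks are independent of the settings. The protocol is thus equivalent to one in which the coincident photons are stored, and all settings are drawn after Eve has finished. Oscillator errors and Alice's offsets are rotations generated by $N_A$ and $N_B$. They do not alter key-mode outcomes, so we absorb them into the stored state. We condition on the announced times and let Eve purify that state.

Channel $i$ draws the settings $P_i$ and measures block $i$. The register $A_i$ holds Alice's bins in a key block, both users' outcomes in a test block, and a blank otherwise. Hence $d_A\le(d+1)^{2m}$. Let $X_i$ be the score in a test block, and otherwise a blank counted as zero.

For an input with block state $\omega$, we keep only the key-block term of the conditional entropy, the others being nonnegative:

$$H(A_i|P_iE')\ge(1-\gamma)^2I(\omega)\ge(1-\gamma)^2\gamma^{-2}\,\mathbb E X_i .$$

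The right side defines $\mathsf f$, with $\|\nabla\mathsf f\|_\infty\le2w_{\max}/\gamma^2$.

Let $\Omega$ be the event of passing step 4. If $\Pr\Omega<\eta$, secrecy is immediate. Otherwise the theorem bounds the min-entropy below by $(1-\gamma)^2Mw_0-\zeta\sqrt M$. Publishing the test outcomes, the syndrome, the hash and the verification flag lowers it by at most $4\gamma^2Mm\log(d+1)+\Lambda+t+1$.

Under Eq. (6), the leftover hash lemma [18] bounds the distance from an ideal key by $2\eta+\eta/2$. Restricting to successful verification cannot increase the unnormalized distance. Correctness follows from the $t$-bit hash. ∎

**Achievability in Result 3.** For any full-rank state $\tilde\rho$, put $W=\log\tilde\rho-\log\Delta\tilde\rho$. For every $\omega$, data processing gives

$$I(\omega)-\mathrm{Tr}\,\omega W=S(\omega\|\tilde\rho)-S(\Delta\omega\|\Delta\tilde\rho)\ge0. \tag{A1}$$

This is the tangent bound of Ref. [12]. It shows that a score with mean $\mathrm{Tr}\,\omega W$ is valid.

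Choose $\tilde\rho=\frac12(\rho^{(m)}+\mathbb 1/d^{2m})$. Then $W$, and hence the score, is bounded uniformly in the arrival times. For $\omega=\rho^{(m)}$, the difference in Eq. (A1) is at most $S(\rho^{(m)}\|\tilde\rho)\le1$, because $\tilde\rho\ge\rho^{(m)}/2$. By Eq. (2), the honest mean score is at least $mI(\rho)-\chi_m-1$.

Alice's random offsets make the honest blocks independent and identically distributed. For any $w_0$ below the mean score, step 4 is therefore passed with probability tending to one. Key-mode outcomes do not depend on $\theta$, so $\Lambda=f(1-\gamma)^2MmH(Z_A|Z_B)+o(M)$ suffices. Divide Eq. (6) by the duration $Mm/R$, and take $M\to\infty$, then $\gamma\to0$, then $m\to\infty$. This gives $K$, and Eq. (3) gives the inequality in Eq. (7).

**Converse in Result 3.** We use the privacy test of Ref. [19]. Any protocol producing an $\ell$-bit key of infidelity $\eta$ can be implemented by local operations and classical communication so that its output passes a certain test with probability at least $1-\eta$. Every separable state passes that test with probability at most $2^{-\ell}$.

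Apply the protocol to $\rho^{(n)}$ and to the separable state $\Delta\rho^{(n)}$, with the arrival times public in both cases. Data processing and $\chi_n\ge ns(\rho)$ give

$$(1-\eta)\ell-1\le\mathbb E\,S(\rho^{(n)}\|\Delta\rho^{(n)})\le n\,[I(\rho)-s(\rho)].$$

Letting $n\to\infty$ and $\eta\to0$ proves the bound. Without bin errors $H(Z_A|Z_B)=0$, and the bound equals $K$. ∎

## Appendix B: Entropy of the phase noise

Define

$$F(x)=(\bar n+1)\log(\bar n+1)-\bar n\log\bar n,\qquad \bar n=\tfrac12\big(\sqrt{1+4x}-1\big).$$

A bosonic mode whose quadrature variances have product $\frac14+x$ has entropy at most $F(x)$. Equality holds for Gaussian states with uncorrelated quadratures. The function $F$ is increasing and concave with $F(0)=0$, so it is subadditive.

Under the substitution $\omega=2\sinh t$, one finds $\frac{d}{dt}F(\omega^{-2})=-t/(\ln2\,\sinh^2t)$. Integration by parts then gives

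$$\int_0^\infty F(\omega^{-2})\,d\omega=\frac2{\ln2}\int_0^\infty\frac{t\,dt}{\sinh t}=\frac{\pi^2}{2\ln2}. \tag{B1}$$

**Proof of Eq. (3).** The quantity $\chi_m$ is the Holevo information of the ensemble $\bigotimes_j\rho_{\theta(t_j)}$. Alice's bins are uniform, so purifying $\rho$ gives a family of states isometric to $\Phi_\theta$. Discarding the purification cannot increase the Holevo information. It is thus enough to treat $\rho=\Phi$.

Averaging over the initial phase dephases the total bin index, which has at most $md$ values. This adds at most $\log(md)$ to the entropy. We may therefore set $\theta(t_1)=0$ and write the remaining phases as $Lq$. Here $q$ is a standard Gaussian vector, and $\Gamma=LL^{T}$ is the covariance matrix of the phases.

Purify the average over $q$ with oscillators in a Gaussian pure state, with position variance $1$ and momentum variance $1/4$. A bin string $a$ multiplies their wavefunction by $e^{ia\cdot Lq}$, which shifts their momenta by $L^Ta$. The oscillators' reduced state therefore has position covariance $\mathbb 1$ and momentum covariance $\frac14\mathbb 1+vL^TL$. Its entropy equals that of the photons. Passing to the eigenmodes of $L^TL$ and using subadditivity,

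$$S(\rho^{(m)})\le\log(md)+\mathrm{Tr}\,F(v\Gamma). \tag{B2}$$

The function $\mathrm{Tr}\,F$ is concave, so on averaging over the times we may replace $\Gamma$ by its mean $\sigma^2\min(i,j)$, with $1\le i,j\le m-1$. That matrix has eigenvalues

$$\frac{\sigma^2}{4\sin^2(\omega_k/2)},\qquad \omega_k=\frac{(2k-1)\pi}{2m-1}.$$

The term $k=1$ contributes $O(\log m)$. The remaining terms decrease with $k$ and are bounded by an integral. Hence

$$s(\Phi)\le\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,F\!\left(\frac{v\sigma^2}{4\sin^2(\omega/2)}\right)\le\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,F\!\left(\frac{v\sigma^2}{\omega^2}\right)=\frac{\pi\sqrt v\,\sigma}{2\ln2}.$$

The second step uses subadditivity and the identity $1/[4\sin^2(\omega/2)]=\sum_{n\in\mathbb Z}(\omega+2\pi n)^{-2}$. The last step uses Eq. (B1). ∎

**Proof of Eq. (4).** We need the matching lower bound. Adding or removing one pair changes the entropy by at most $\log d$, so $Rs(\Phi)$ is also the mean entropy per unit time.

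Fix $\alpha>0$ and an integer $k_0$, and divide time into cells of length $T=\alpha/\sqrt{RD}$. In each cell, $\theta$ is the linear interpolation of its end values plus an independent Brownian bridge,

$$\sum_{k\ge1}x_k\sqrt{\frac{2}{RT}}\,\sin\frac{\pi kt}{T}.$$

The $x_k$ are independent centered Gaussians of variance $\alpha^2/(\pi k)^2$.

Condition on all end values and on all $x_k$ with $k>k_0$. By concavity this can only lower the entropy. Up to a known product unitary, the state becomes a product over cells. Each factor $\rho_{\rm cell}$ is a mixture of pure states labeled by $x=(x_1,\dots,x_{k_0})$.

After centering $N_A$, the overlap of two rotated Bell states is $u(\theta-\theta')$, with $u(\theta)=1-v\theta^2/2+O(\theta^4)$. The nonzero spectrum of $\rho_{\rm cell}$ is that of the Gram operator on $L^2$ of the law of $x$, whose kernel is

$$\prod_j u(\vartheta_j),\qquad \vartheta_j=\sqrt{\frac2{RT}}\sum_{k\le k_0}(x_k-x_k')\sin\frac{\pi kt_j}{T}.$$

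As $\sigma\to0$, we have $RT=\alpha/\sigma\to\infty$ and $\max_j|\vartheta_j|\to0$. The Poisson sum $\sum_j\vartheta_j^2$ has mean $|x-x'|^2$ and variance $O(1/RT)$. The kernel thus converges in probability to $e^{-v|x-x'|^2/2}$.

The kernels are bounded by one, so the operators converge in mean-square Hilbert–Schmidt norm. Each ordered eigenvalue then converges in probability. The limiting kernel is that of Gaussian pure states with position variance $v$ and momenta shifted by $x$. Their mixture is Gaussian. Applying Fatou's lemma to the eigenvalues,

$$\liminf_{\sigma\to0}\mathbb E\,S(\rho_{\rm cell})\ge\sum_{k\le k_0}F\!\left(\frac{v\alpha^2}{\pi^2k^2}\right). \tag{B3}$$

Since $s(\Phi)\ge\mathbb E\,S(\rho_{\rm cell})/(RT)$, the lower limit of $s(\Phi)/\sigma$ is at least $1/\alpha$ times this sum. Let $k_0\to\infty$ and then $\alpha\to\infty$. The Riemann sum tends to $\int_0^\infty F(v/\pi^2\omega^2)\,d\omega=\pi\sqrt v/(2\ln2)$. ∎

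**Proof of Eq. (5).** Let $Q_j$ be pair $j$, viewed as a $d$-level system spanned by the states $|aa\rangle$. Write $\theta_j=\theta(t_j)$, $x=D(t_j-t_{j-1})$ and $y=D(t_{j-1}-t_{j-2})$. Define

$$c(x)=\log d-S(Q_j|Q_{j-1}),\qquad c(x,y)=\log d-S(Q_j|Q_{j-1}\theta_{j-2}).$$

Strong subadditivity gives $\log d-S(Q_j|Q_{<j})\ge c(x)$. By the Markov property, $Q_1,\dots,Q_{j-2}$ can be generated from $\theta_{j-2}$, so the same quantity is at most $c(x,y)$. The chain rule then yields

$$\mathbb E\,c(x)\le\log d-s(\Phi)\le\mathbb E\,c(x,y),$$

where $x$ and $y$ are independent exponential variables of mean $\sigma^2$. The two-pair state is not maximally mixed, so $c(x)>0$ and $s(\Phi)<\log d$.

As $y\to\infty$, $\theta_{j-1}$ becomes uniform given $\theta_{j-2}$, and $c(x,y)\to c(x)$. Conditioning on $\theta_{j-1}$ and bounding the entropy by the purity gives

$$0\le c(x,y)\le\log d-S(Q_j|\theta_{j-1})\le\log[1+(d-1)e^{-x}].$$

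By dominated convergence, both $\sigma^2\,\mathbb E\,c(x)$ and $\sigma^2\,\mathbb E\,c(x,y)$ tend to

$$\kappa_d=\int_0^\infty c(x)\,dx. \tag{B4}$$

For $d=2$ the two-pair eigenvalues are $\frac14$, $\frac14$ and $\frac14(1\pm e^{-x/2})$. Expanding the entropy gives

$$c(x)=\frac1{\ln2}\sum_{k\ge1}\frac{e^{-kx}}{4k(2k-1)},\qquad \kappa_2=\frac1{4\ln2}\sum_{k\ge1}\frac1{k^2(2k-1)}=1-\frac{\pi^2}{24\ln2}.\qquad∎$$

## Appendix C: Tracking inside and outside the test blocks

We use the identity $1-u(\theta)^2=\mathbb E[1-\cos((a-a')\theta)]$, where $a,a'$ are independent uniform bins. It implies

$$v\theta^2-d^4\theta^4/24\le1-u(\theta)^2\le v\,|e^{i\theta}-1|^2. \tag{C1}$$

**Proof of Result 4.** If $\max(\gamma_A,\gamma_B)>\sqrt\sigma$, sifting alone costs more than $\sqrt\sigma\log d$, and Eq. (9) holds. Otherwise joint tests occur at a rate of at most $\sigma R$. Pairs on which either user measures the bin carry no information about $\theta$.

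Consider a key pair at time zero, and put $T=\sqrt\sigma/D$. On $[-T,T]$ we can write

$$\theta(t)=\theta^*(t)+\xi\,(1-|t|/T),$$

where $\xi=\theta(0)-[\theta(-T)+\theta(T)]/2$. The variable $\xi$ is Gaussian with variance $\sqrt\sigma/2$. It is independent of $\theta^*$ and of the path outside the interval. We reveal everything except $\xi$ to the users, which by convexity can only raise their credit.

The interval contains on average at most $2\sigma RT=2/\sqrt\sigma$ joint tests. Each has Fisher information at most $4v$ about $\xi$, even with feedback. The van Trees inequality [20] states that the mean-square error is at least the inverse of the sum of the prior and mean data Fisher informations. Together with Jensen's inequality over the number of tests, it gives

$$\mathbb E\,\mathrm{Var}(\xi|\text{record})\ge\frac{\sqrt\sigma}{2+8v}.$$

The conditional state $\omega$ of the key pair has $I(\omega)=\log d-S(\omega)$. Let $\xi,\xi'$ be independent draws from the posterior. Then

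$$\mathbb E\,S(\omega)\ge\mathbb E[1-\mathrm{Tr}\,\omega^2]=\mathbb E[1-u(\xi-\xi')^2].$$

We have $\mathbb E(\xi-\xi')^2\ge\sqrt\sigma/(1+4v)$ and $\mathbb E(\xi-\xi')^4\le16\,\mathbb E\xi^4=12\sigma$. Equation (C1) now gives Eq. (9). ∎

**Proof of Result 5.** The score is a sum of at most $m$ uniformly bounded terms, so $w_{\max}=O(m)$. To prove validity, let $E$ purify an arbitrary block state $\omega$, and apply the chain rule in *reverse* time order:

$$I(\omega)=\sum_jH(Z_j|Z_{>j}E)\ge\sum_jH(Z_j|Z_{>j}Y_{<j}E).$$

The $j$th term on the left does not involve the earlier pairs. We are therefore free to measure them in test mode and to condition on their record $Y_{<j}$.

Given $Y_{<j}=y$, pair $j$ is in some state $\omega_j^y$, and $Z_{>j}E$ is an extension of it. The conditional entropy is thus at least $I(\omega_j^y)$. By Eq. (A1), this is at least $\mathrm{Tr}\,\omega_j^yW_{\hat\theta_j}$. Averaging over $y$ gives the mean of the $j$th term of Eq. (10). The terms with $j\le b$ are nonnegative, so the score is valid.

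For the source (8), $W_\theta$ equals $\beta\Phi_\theta$ plus a multiple of $\sum_a|aa\rangle\langle aa|$ that does not depend on $\theta$. Hence

$$\mathrm{Tr}\,\rho_\theta W_{\hat\theta}=I(\rho)-\beta\lambda\,[1-u(\theta-\hat\theta)^2].$$

Let $\bar z$ be the average of the $b$ values in Eq. (10). The point $e^{i\hat\theta_j}$ is the point of the unit circle nearest to $\bar z$, so $|e^{i\hat\theta_j}-e^{i\theta_j}|\le2|\bar z-e^{i\theta_j}|$.

Given the phase path and the times, the records of different pairs are independent. Separating variance from bias gives

$$\mathbb E\,|\bar z-e^{i\theta_j}|^2\le\frac{z_{\max}^2}{b}+b\sigma^2\le2z_{\max}\sigma+\sigma^2.$$

Inserting this in Eq. (C1), and charging at most $\log d$ for each of the first $b$ pairs, proves Eq. (11). ∎
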